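\documentclass[letterpaper,amsmath,amssymb,floatfix,pre]{revtex4}

\begin{document}

\title{Weak noise destabilizes and intermediate noise stabilizes\\ the synchronized state of two active rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the boundary between the synchronized and desynchronized states of two repulsively coupled noisy active rotators. Brandt, Pelster, and Wessel found numerically, for one choice of drive, that the critical coupling peaks at intermediate noise. We prove that in the whole excitable regime the zero-noise limit of the critical coupling is the deterministic pitchfork value, and we obtain its initial slope in closed form. The slope is always negative. Both results correct the earlier extrapolation to zero noise. We then prove that intermediate noise nevertheless lifts the critical coupling above its zero-noise limit for every drive from the value studied earlier up to the onset of oscillations. For weak drive, no noise level does so.
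\end{abstract}
\maketitle

\section{Introduction}

Excitable elements rest until a perturbation sends them on a large excursion, and noise can organize their activity as well as disrupt it \cite{Lindner}. The active rotator \cite{Shinomoto} is a minimal model of such an element. Ensembles of rotators show noise-induced collective oscillations \cite{Giacomin} and can be synchronized by common noise \cite{Dolmatova}. Repulsive coupling can destabilize their rest state and set them firing \cite{Tessone,Zaks,Ronge}.

Brandt, Pelster, and Wessel \cite{BPW} examined two repulsively coupled rotators with independent noise. They called the pair synchronized when the stationary density of the phase difference has negative curvature at zero. Numerical solutions and truncated Fourier expansions for one choice of drive showed that the coupling needed to desynchronize the pair is largest at intermediate noise. The expansions break down for very weak noise. By extrapolation, those authors concluded that the phase boundary starts with positive slope, from a coupling at which a stable rest state and a limit cycle coexist. We know of no later determination of this boundary.

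The weak-noise problem is delicate because the system lacks detailed balance. Large-deviation theory \cite{FW}, which has been developed for tilted periodic potentials \cite{Baryshnikov} and related to weak KAM theory \cite{Gao}, gives the density only to exponential accuracy. Sharper expansions are available in one dimension \cite{Landim} and around a nondegenerate attractor \cite{Bouchet}. Here, however, the relevant fixed point is degenerate and may carry almost no probability. We show that it still governs the phase boundary, which starts at the pitchfork bifurcation and initially falls. Since this starting point lies above the one proposed in Ref.~\cite{BPW}, the question whether noise can stabilize synchrony at all has to be asked again. We answer it with a rigorous error bound.

In Sect.~\ref{S2}, we derive an exact synchronization criterion and state our results. In Sect.~\ref{S3}, we collect the properties of the deterministic flow that we need. Section~\ref{S4} determines the zero-noise limit and the initial slope of the boundary. Section~\ref{S5} treats strong and intermediate noise, and Sect.~\ref{S6} gives a summary.

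\section{Active Rotators and the Synchronization Criterion}\label{S2}

The phases obey
\begin{equation}
\dot\phi_i=\omega-a\sin\phi_i+w\sin(\phi_i-\phi_j)+\zeta_i(t),\qquad \{i,j\}=\{1,2\},
\end{equation}
with $0\le\omega<a$, $w\ge0$, and Gaussian white noise $\langle\zeta_i(t)\zeta_j(t')\rangle=2\sigma\delta_{ij}\delta(t-t')$. We set $\Phi=(\phi_1+\phi_2)/2$, $\Delta=(\phi_1-\phi_2)/2$, and $\epsilon=\sigma/2$. The stationary density $P(\Phi,\Delta)$ is smooth, positive, and continuous in the parameters. It is the unique normalized periodic solution of
\begin{equation}\label{FP}
\epsilon\nabla^2P=\nabla\cdot(bP),
\end{equation}
where
\begin{equation}
b=\big(\omega-a\sin\Phi\cos\Delta,\ (2w\cos\Delta-a\cos\Phi)\sin\Delta\big)=-\nabla U,\qquad
U=-\omega\Phi-a\cos\Phi\cos\Delta+\frac w2\cos2\Delta .
\end{equation}
Both $b$ and $P$ respect the symmetries $\Delta\to-\Delta$ and $(\Phi,\Delta)\to(\Phi+\pi,\Delta+\pi)$. The potential $U$ is not periodic unless $\omega=0$.

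Let $\bar P(\Delta)=\int_0^{2\pi}P\,d\Phi$. As in Ref.~\cite{BPW}, the pair is synchronized if $\bar P''(0)<0$ and desynchronized if $\bar P''(0)>0$. Integrating (\ref{FP}) over $\Phi$ and setting $\Delta=0$ gives the exact criterion
\begin{equation}\label{crit}
\epsilon\,\frac{\bar P''(0)}{\bar P(0)}=2w-a\langle\cos\Phi\rangle_0 .
\end{equation}
Here $\langle\cdot\rangle_0$ is the average with the density $P(\Phi,0)/\bar P(0)$ on the diagonal $\Delta=0$.

By (\ref{crit}), the pair is desynchronized for $w\ge a/2$. At $w=0$ it is synchronized, since $\bar P$ is then the autocorrelation of a nonconstant single-rotator density. Thus for each $\sigma$ there is at least one \emph{threshold}, by which we mean a value of $w$ with $\bar P''(0)=0$, and all thresholds lie in $(0,a/2)$. We denote the largest by $w_c(\sigma)$. It is the coupling beyond which the pair is always desynchronized. With
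\begin{equation}
\lambda=\sqrt{a^2-\omega^2},\qquad w_0=\lambda/2,
\end{equation}
our results are as follows.

\medskip\noindent
{\bf (A)} \emph{For all $0\le\omega<a$, every threshold satisfies}
\begin{equation}\label{main}
w=w_0-\frac{a^2}{8(a^2-\omega^2)}\,\sigma+o(\sigma),\qquad\sigma\to0,
\end{equation}
\emph{uniformly for $\omega/a$ in compact subsets of $[0,1)$.}

\medskip\noindent
{\bf (B)} \emph{For all $5/6\le\omega/a<1$,}
\begin{equation}\label{wstar}
w_c(2a/3)>w_*:=\frac{5a-4\omega}{6}>w_0 .
\end{equation}
\emph{At $w=w_*$ the pair is synchronized for $\sigma=2a/3$ and desynchronized for all sufficiently weak and all sufficiently strong noise. The function $w_c$ attains its global maximum at a finite nonzero noise intensity.}

\medskip\noindent
{\bf (C)} \emph{There is an $r_0>0$ such that $w_c(\sigma)<w_0$ for all $\sigma>0$ whenever $\omega/a<r_0$.}

\medskip
The parameters $\omega=1$, $a=1.2$ of Ref.~\cite{BPW} are covered by (A) and (B). For them the boundary starts at $w_0=\sqrt{11}/10\approx0.3317$ with slope $-9/22$, and $w_c(0.8)>1/3$.

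\section{Deterministic Two-Rotator System}\label{S3}

Let $0\le w\le a/2$ and $\Phi_0=\arcsin(\omega/a)$. The diagonal is invariant under $\dot z=b(z)$, $z=(\Phi,\Delta)$, and contains two fixed points. The rest state $F=(\Phi_0,0)$ has eigenvalues $-\lambda$ and $2w-\lambda$, so its pitchfork bifurcation occurs at $w_0$ \cite{BPW}. The point $R=(\pi-\Phi_0,0)$ has eigenvalues $\lambda$ and $2w+\lambda$ and is repelling. Every other orbit on the diagonal runs from a copy of $R$ to a copy of $F$, where copies are images under the symmetries.

Up to copies, the remaining fixed points are given by
\begin{equation}\label{roots}
a^2\sin2\Phi=4\omega w,\qquad \Phi_0<\Phi\le\pi/2,\qquad \Delta=\arccos\frac{\omega}{a\sin\Phi}.
\end{equation}
We say that one fixed point \emph{leads to} another if orbits starting arbitrarily close to the first converge to the second.

In the square $0<\Phi,\Delta<\pi/2$ the flow is cooperative, since $\partial_\Delta b_\Phi=\partial_\Phi b_\Delta=a\sin\Phi\sin\Delta>0$. We use the standard consequence \cite{Hirsch}: the velocity obeys $\ddot z=Db\,\dot z$, so if its two components have the same sign, they keep it while the orbit stays in the square. Both components are negative where
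\begin{equation}
\omega<a\sin\Phi\cos\Delta\quad\text{and}\quad 2w\cos\Delta<a\cos\Phi ,
\end{equation}
and both are positive where both inequalities are reversed. At a given $\Phi\in(\Phi_0,\pi/2)$, the first region is present exactly when $a^2\sin2\Phi>4\omega w$, and the second exactly when $a^2\sin2\Phi<4\omega w$. Consecutive fixed points are therefore joined by a lens-shaped region, in which orbits are trapped and move monotonically to one end. Counting the roots of (\ref{roots}) with multiplicity, we have three cases.
\begin{enumerate}
\item[(i)] There is no root.
\item[(ii)] There is one root. The corresponding fixed point leads to $F$.
\item[(iii)] There are two roots, giving fixed points $Z_1,Z_2$ with $\Phi_1\le\Phi_2$. Then $\omega,w>0$, $F$ leads to $Z_1$, and $Z_2$ leads to or equals $Z_1$.
\end{enumerate}
In case (iii), $U(Z_1)\le U(Z_2)$. We can join $Z_1$ to $Z_2$ along the curve $2w\cos\Delta=a\cos\Phi$, on which $dU/d\Phi=a\sin\Phi\cos\Delta-\omega\le a\sin\Phi-\omega$. Hence
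\begin{equation}\label{barrier}
U(Z_2)-U(Z_1)<\int_{\Phi_0}^{\pi-\Phi_0}(a\sin\Phi-\omega)\,d\Phi=U(R)-U(F).
\end{equation}

\section{Stochastic Two-Rotator System: Weak Noise}\label{S4}

We fix $a$ and take any sequence of parameters with $\epsilon\to0$, along which $w\in[0,a/2]$ converges and $\omega$ converges to a limit below $a$. To prove (A), including uniformity, it suffices to prove (\ref{main}) along a subsequence of each such sequence of thresholds. Constants $C$ are independent of the position in the sequence.

\subsection{A Priori Bounds}

We introduce
\begin{equation}
u=-\epsilon\ln\frac{P}{P(F)},\qquad h=\exp\left[-\frac{u-U+U(F)}{\epsilon}\right].
\end{equation}
Then $u(F)=0$, $h(F)=1$, and (\ref{FP}) takes the two forms
\begin{equation}\label{HJ}
|\nabla u|^2+b\cdot\nabla u=\epsilon(\nabla^2u+\nabla\cdot b),\qquad \epsilon\nabla^2h+b\cdot\nabla h=0 .
\end{equation}

The first step is the usual semiconcavity estimate (see, e.g., Ref.~\cite{Gomes}). Let $\Gamma$ be the maximum of the second derivative $u_{ee}$ over all points and unit vectors $e$. Periodicity gives $|\nabla u|\le C\Gamma$. At the maximum we have $\nabla u_e=\Gamma e$, $\nabla u_{ee}=0$, and $\nabla^2u_{ee}\le0$. Differentiating the first equation in (\ref{HJ}) twice along $e$ gives there
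\begin{equation}
2\Gamma^2+2\Gamma\,b_e\cdot e+b_{ee}\cdot\nabla u\le\epsilon(\nabla\cdot b)_{ee},
\end{equation}
so $\Gamma\le C$. It follows that $|\nabla u|^2+b\cdot\nabla u\le C\epsilon$ everywhere. Completing the square yields
\begin{equation}\label{grad}
|\nabla u|\le|b|+C\sqrt\epsilon,\qquad |\nabla(u-U)|\le|b|+C\sqrt\epsilon ,
\end{equation}
and, for every path $\xi$,
\begin{equation}\label{path}
u(\xi(T))-u(\xi(0))\le\frac14\int_0^T|\dot\xi-b(\xi)|^2dt+C\epsilon T .
\end{equation}

\subsection{Zero-Noise Limit}\label{S4b}

By (\ref{grad}), a subsequence of the $u$ converges uniformly to a periodic function $W$ with $W(F)=0$. It is a viscosity solution of $|\nabla W|^2+b\cdot\nabla W=0$. In this subsection $b$, $U$, and the fixed points refer to the limiting parameters. We claim that
\begin{equation}\label{strict}
W(\Phi,0)>0\qquad\text{for }\Phi\ne\Phi_0\pmod{2\pi},
\end{equation}
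whether or not $F$ is stable and whether or not there is a limit cycle.

Applying (\ref{path}) to an orbit and to its time reverse shows that $W$ is nonincreasing and $g=W-U$ is nondecreasing along the flow. Call a path calibrated if the increment of $W$ along each segment equals the action $\frac14\int|\dot\xi-b|^2dt$. We use a basic fact of weak KAM theory \cite{Fathi}: for a viscosity solution of this equation on a torus, every point is the endpoint of a calibrated path defined on $(-\infty,0]$, and calibrated paths are $C^2$ solutions of the Euler--Lagrange equation. Here that equation is $\ddot\xi=\nabla|b|^2/2$, which is solved by orbits and by reversed orbits.

If a segment of such a solution is calibrated, we can prepend a calibrated path ending at its initial point. The result is again calibrated, so it is the continuation of the same solution. This has two consequences:
\begin{enumerate}
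\item[(a)] If $W$ is constant on an orbit segment, it is constant on the backward half-orbit.
\item[(b)] If $g$ is constant on an orbit segment, it is constant on the forward half-orbit.
\end{enumerate}

We first show that $W(R)>0$. By the maximum principle for $h$, any small circle around $R$ contains a point $z$ with $g(z)\le g(R)$. The backward orbit of $z$ tends to $R$, so $g$ is constant on it. By (b), $g$ is also constant on the forward orbit. Since $W$ is bounded, $U$ is bounded on this orbit. Thus $\int|b|^2dt<\infty$, and the orbit converges to one of the isolated fixed points, $Z$, which cannot be repelling. We obtain
\begin{equation}\label{WR}
W(R)=W(Z)+U(R)-U(Z)>W(Z).
\end{equation}
If $Z$ is a copy of $F$ or leads to one, then $W(Z)\ge0$ and we are done.

Otherwise we are in case (iii), and $Z$ is a copy of $Z_1$ or $Z_2$. Then $W(Z)\ge W(Z_1)$. The orbit cannot cross the line $\Phi=0$, where $b_\Phi=\omega>0$. Hence this copy is shifted in $\Phi$ by a nonnegative multiple of $\pi$, and $U(Z)\le U(Z_2)$. Using (\ref{barrier}), and $g(F)\le g(Z_1)$ because $F$ leads to $Z_1$, we find
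\begin{equation}
W(R)\ge W(Z_1)+U(R)-U(Z_2)>W(Z_1)+U(F)-U(Z_1)\ge W(F)=0 .
\end{equation}

Now suppose that $W\le0$ at a point of the diagonal other than $F$ and $R$. Its forward orbit tends to $F$, so $W$ vanishes on it. Then (a) gives $W(R)=0$, a contradiction. This proves (\ref{strict}).

By (\ref{strict}), $P(\Phi,0)/P(F)$ is exponentially small outside any fixed neighborhood of $\Phi_0$. By (\ref{grad}), it is bounded below for $|\Phi-\Phi_0|\le\sqrt\epsilon$. Therefore $a\langle\cos\Phi\rangle_0-\lambda\to0$. From now on $w$ is a threshold, and (\ref{crit}) gives
\begin{equation}
\mu:=2w-\lambda\to0 .
\end{equation}
The criterion depends only on how probability is distributed \emph{within} the diagonal. A limit cycle may carry nearly all of the total probability, but it does not affect this limit.

\subsection{Gaussian Bound near the Rest State}

The slope requires control on the scale $\sqrt\epsilon$. Consider centers $z_0=(\Phi_0,\Delta_0)$ with $|\Delta_0|\le\epsilon^{2/5}$ and $|b(z_0)|\le\sqrt\epsilon$, and write $x=\Phi-\Phi_0$, $y=\Delta-\Delta_0$. We show that there are $\alpha,\delta>0$ such that, for small $\epsilon$ and all such centers,
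\begin{equation}\label{gauss}
u(\Phi_0+x,\Delta_0)\ge u(z_0)+\alpha x^2-C\epsilon,\qquad|x|\le\delta .
\end{equation}

Let $\kappa$ be the limiting value of $\lambda/100$. Since $Db(F)={\rm diag}(-\lambda,\mu)$ and $\mu\to0$, we can fix $\delta$ so that, for $|x|,|y|\le\delta$ and small $\epsilon$,
\begin{equation}\label{bloc}
|b_\Phi+\lambda x|\le\kappa(|x|+|y|)+\sqrt\epsilon,\qquad |b_\Delta|\le\kappa|y|+a|\Delta_0x|+\sqrt\epsilon .
\end{equation}
By (\ref{strict}) we can then fix $\alpha\in(0,\kappa]$ so small that $W>2\alpha\delta^2$ at the limiting points with $|x|=\delta$ and $\kappa y^2\le\alpha\delta^2$. We compare $u-u(z_0)$ with $\psi=\alpha x^2-4\kappa y^2$ on the truncated double cone
\begin{equation}
K\sqrt\epsilon\le|x|\le\delta,\qquad \kappa y^2\le\alpha x^2 ,
\end{equation}
where $K$ is a large constant.

At an interior minimum of $u-\psi$, Eq.~(\ref{HJ}) would imply $|\nabla\psi|^2+b\cdot\nabla\psi\ge-C\epsilon$. But (\ref{bloc}) gives, in the cone,
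\begin{equation}
|\nabla\psi|^2+b\cdot\nabla\psi\le\alpha x^2\,[80\kappa-2\lambda+o(1)]+C|x|\sqrt\epsilon ,
\end{equation}
which is smaller than this bound if $K$ is large enough. So the minimum lies on the boundary.

On the ends $|x|=\delta$, we have $u-u(z_0)\ge\psi$ by the choice of $\alpha$. On $|x|=K\sqrt\epsilon$, both sides are $O(\epsilon)$ by (\ref{grad}). On the slanted sides, $\psi=-3\kappa y^2$. From a point $z$ on these sides, at distance $\rho\le C|y|$ from $z_0$, we follow the path $y(t)=ye^{-\kappa t}$, $\dot x=b_\Phi$. It stays in the box $|x|,|y|\le\delta$, and (\ref{bloc}) gives
\begin{equation}
|x(t)|\le C\rho e^{-\kappa t}+C\sqrt\epsilon,\qquad
|\dot\xi-b|\le(2\kappa|y|+C|\Delta_0|\rho)e^{-\kappa t}+C\sqrt\epsilon .
\end{equation}
At time $T=\kappa^{-1}\ln(2+\rho/\sqrt\epsilon)$ the path is within $C\sqrt\epsilon$ of $z_0$. Equations (\ref{grad}) and (\ref{path}) thus yield
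\begin{equation}
u(z)-u(z_0)\ge-\kappa y^2-C\Delta_0^2\rho^2-C\epsilon\ln(2+\rho/\sqrt\epsilon)\ge-3\kappa y^2-C\epsilon .
\end{equation}
Hence $u-u(z_0)\ge\psi-C\epsilon$ throughout the cone. Setting $y=0$, and using (\ref{grad}) for $|x|\le K\sqrt\epsilon$, we obtain (\ref{gauss}).

The center $z_0=F$ is always admissible. With it, (\ref{gauss}) and (\ref{strict}) give
\begin{equation}\label{mom}
\langle|x|^j\rangle_0=O(\epsilon^{j/2}),\qquad j=1,2,3,
\end{equation}
where $|x|\le\pi$. By (\ref{crit}), $\mu=O(\sqrt\epsilon)$. Since $|b(z_0)|\le C(\Delta_0^2+|\mu\Delta_0|)$, every center with $|\Delta_0|\le\epsilon^{2/5}$ is now admissible.

\subsection{Initial Slope}

We next show that the distribution on the diagonal is of Boltzmann form to the required order. We use the variables $X=x/\sqrt\epsilon$, $Y=\Delta/\sqrt\epsilon$ in the box $|X|,|Y|\le\Lambda=\epsilon^{-1/10}$, and let $\nabla$ refer to them. In this box
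\begin{equation}
\nabla^2h+B\cdot\nabla h=0,\qquad B=\frac{b}{\sqrt\epsilon}=(-\lambda X,0)+O(\epsilon^{3/10}),\qquad
\frac{U-U(F)}{\epsilon}=\frac{\lambda X^2}{2}+O(\epsilon^{1/5}).
\end{equation}
Equations (\ref{grad}) and (\ref{gauss}) become
\begin{equation}\label{hb}
|\nabla h|\le C(1+|X|)h,\qquad h(X,Y)\le Ch(0,Y)e^{(\lambda/2-\alpha)X^2}.
\end{equation}

Take any sequence $Y_0$ with $|Y_0|\le\Lambda$. By (\ref{grad}) and interior elliptic estimates \cite{GT}, a subsequence of $h(X,Y_0+Y)/h(0,Y_0)$ converges locally in $C^1$ to a positive solution $H$ of $\nabla\cdot(e^{-\lambda X^2/2}\nabla H)=0$ on the plane. Testing this equation with $\chi^2/H$, where $\chi$ has compact support, gives
\begin{equation}
\int\chi^2|\nabla\ln H|^2e^{-\lambda X^2/2}\,dX\,dY\le4\int|\nabla\chi|^2e^{-\lambda X^2/2}\,dX\,dY .
\end{equation}
For a cutoff at radius $N$ the right side is $O(1/N)$, so $H$ is constant. We conclude that $h\to1$ and $\nabla h\to0$ locally uniformly, and that $\partial_Y\ln h(0,Y)\to0$ uniformly for $|Y|\le\Lambda$. In particular,
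\begin{equation}\label{hY}
h(0,Y)\le e^{\sqrt\lambda|Y|/4}.
\end{equation}

The derivative $G=\partial_Xh$ satisfies
\begin{equation}
{\cal L}G:=\nabla^2G+B\cdot\nabla G-(a\cos\Phi\cos\Delta)\,G=-(a\sin\Phi\sin\Delta)\,\partial_Yh ,
\end{equation}
so $|{\cal L}G|\le a\sqrt\epsilon\,|Y\partial_Yh|$. We compare it with
\begin{equation}
\Psi=(1+\nu e^{\gamma X^2})\cosh(\sqrt\lambda\,Y/2),\qquad\gamma=(\lambda-\alpha)/2,\qquad \nu=1/4 .
\end{equation}
Because $(\partial_X^2-\lambda X\partial_X)e^{\gamma X^2}=2\gamma(1-\alpha X^2)e^{\gamma X^2}$, the $X$-part of ${\cal L}$ contributes at most $2\gamma\nu e^{\gamma X^2}(1-\alpha X^2)$ to the first factor. This expression is bounded above by a constant times $\nu$, so after decreasing $\nu$ to a suitable constant it is at most $\lambda/4$. The $Y$-part contributes $\lambda\Psi/4$, the zeroth-order term $[-\lambda+o(1)]\Psi$, and the error in $B$ contributes $O(\epsilon^{3/10}\Lambda)\Psi$. Thus ${\cal L}\Psi\le-\lambda\Psi/4$ for small $\epsilon$, and the maximum principle gives
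\begin{equation}\label{mp}
\sup_{\rm box}\frac{|G|}{\Psi}\le\sup_{\rm boundary}\frac{|G|}{\Psi}+\frac{4a\sqrt\epsilon}{\lambda}\sup_{\rm box}\frac{|Y\partial_Yh|}{\Psi}.
\end{equation}
By (\ref{hb}) and (\ref{hY}),
\begin{equation}
|\nabla h|/\Psi\le C(1+|X|)\,e^{-\alpha X^2/2-\sqrt\lambda|Y|/4}.
\end{equation}
The boundary term in (\ref{mp}) is therefore exponentially small in $\Lambda$. The last supremum tends to zero, by the same bound and the local convergence $\nabla h\to0$. We have shown that $|G(X,0)|\le o(\sqrt\epsilon)\,e^{\gamma X^2}$.

On the diagonal, $p_0(x)=P(\Phi_0+x,0)/P(F)$ equals $he^{-[U-U(F)]/\epsilon}$. With $f=\omega-a\sin\Phi$, it follows that
\begin{equation}
|\epsilon p_0'-fp_0|=\sqrt\epsilon\,|G|\,e^{-[U-U(F)]/\epsilon}\le o(\epsilon)\,e^{-\alpha X^2/2},\qquad |X|\le\Lambda .
\end{equation}
We integrate this relation over $|X|\le\Lambda$. The boundary terms and the rest of the diagonal contribute less than any power of $\epsilon$, by (\ref{gauss}) and (\ref{strict}). Hence $\langle f\rangle_0=o(\epsilon)$. Dominated convergence, with $h\to1$, gives $\langle x^2\rangle_0=\epsilon/\lambda+o(\epsilon)$.

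Finally, we average the identity $\lambda a\cos\Phi=\lambda^2-a^2(1-\cos x)+\omega f$ and use (\ref{mom}):
\begin{equation}
2w=a\langle\cos\Phi\rangle_0=\lambda-\frac{a^2\epsilon}{2\lambda^2}+o(\epsilon).
\end{equation}
With $\epsilon=\sigma/2$ this is (\ref{main}), and (A) is proved.

\section{Stochastic Two-Rotator System: Strong and Intermediate Noise}\label{S5}

\subsection{Strong Noise and Weak Drive}

If $P$ is scaled to have mean one, (\ref{FP}) reads $P=1+\epsilon^{-1}\nabla^{-2}\nabla\cdot(bP)$. The operator on the right is bounded on absolutely convergent Fourier series, uniformly for $\omega\le a$ and $w\le a/2$. Iterating for large $\epsilon$, we get
\begin{equation}
P=1+\epsilon^{-1}\left(a\cos\Phi\cos\Delta-\frac w2\cos2\Delta\right)+O(\epsilon^{-2}).
\end{equation}
By (\ref{crit}), every threshold satisfies
\begin{equation}\label{strong}
w=\frac{a^2}{2\sigma}+O(\sigma^{-2}),\qquad\sigma\to\infty,
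\end{equation}
in agreement with the first Fourier order of Ref.~\cite{BPW}.

Suppose that (C) fails. Then there is a sequence with $\omega\to0$ and $w_c(\sigma)\ge w_0$, so that $w_c(\sigma)\to a/2$. Equation (\ref{main}) excludes a subsequence with $\sigma\to0$, and (\ref{strong}) excludes one with $\sigma\to\infty$. Any other limit point of $\sigma$ would give, by continuity, a threshold at $w=a/2$, which (\ref{crit}) forbids. This proves (C).

\subsection{Fourier Expansion with an Error Bound}

We now prove that the pair is synchronized at $\sigma=2a/3$, $w=w_*$. We choose the unit of time so that $a=36$. The parameters in (B) then lie on the segment
\begin{equation}\label{seg}
\sigma=24,\qquad\omega=30+6s,\qquad w=10-4s,\qquad0\le s\le1 .
\end{equation}
As in Ref.~\cite{BPW}, we pass to Fourier modes. The stationary moments $m_{kl}=10^4\langle e^{i(k\phi_1+l\phi_2)}\rangle$ decay rapidly and satisfy $m_{00}=10^4$, $m_{kl}=m_{lk}=\overline{m_{-k,-l}}$, and ${\cal A}_sm=0$, where
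\begin{eqnarray}
({\cal A}_sm)_{kl}&=&18k(m_{k-1,l}-m_{k+1,l})+18l(m_{k,l-1}-m_{k,l+1})\nonumber\\
&&+\,\frac w2(k-l)(m_{k+1,l-1}-m_{k-1,l+1})-\left[24(k^2+l^2)-i\omega(k+l)\right]m_{kl}.\label{A}
\end{eqnarray}
All arrays below have these symmetries and are specified for $k\ge|l|$. By (\ref{crit}), the pair is synchronized exactly when
\begin{equation}
S_s(m):=9\sum_{|k+l|=1}m_{kl}-w\sum_{k+l=0}m_{kl}>0 .
\end{equation}
We will bound the difference between $S_s(m)$ and its value on a trial array by a weighted sum of residuals, with weights that control all the omitted modes.

\begin{table}[t]
\caption{Weights $v_{kl}$, upper bounds on the sums $Q_{kl}$ in (\ref{Q}), trial arrays $p$ and $q$, and upper bounds on the moduli of the residuals in (\ref{res}). For all other $(k,l)\neq(0,0)$ with $k\ge|l|$, the trial values and residuals vanish and $v_{kl}$ is given by (\ref{default}).}\label{tab}
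\begin{ruledtabular}
\begin{tabular}{cccccrrr}
$(k,l)$&$v$&$Q$&$p$&$q$&$|r^0|$&$|r^1|$&$|r^\times|$\\ \hline
$(1,0)$&4.3&175.2&$3163+2614i$&$2688+2872i$&18&14&3909\\
$(1,1)$&0.4&29.5&$211+1842i$&$-177+1625i$&27&12&5335\\
$(1,-1)$&3.7&175.2&$374$&$720$&14&12&260\\
$(2,0)$&1.15&129.4&$510+1011i$&$234+1064i$&78&76&5070\\
$(2,1)$&0.09&13.4&$-188+509i$&$-326+351i$&31&93&3911\\
$(2,-1)$&1.6&192.5&$-138-177i$&$58-28i$&54&59&4661\\
$(2,2)$&0.025&4.8&$-137+105i$&0&175&34491&4143\\
$(2,-2)$&1&190.1&$-87$&$-22$&16&120&2800\\
$(3,0)$&0.25&55.1&$46+225i$&$-35+225i$&82&93&2674\\
$(3,1)$&0.02&5.32&$-78+89i$&0&175&29594&3132\\
$(3,-1)$&0.4&93.7&$-41-110i$&$9-37i$&85&18&3250\\
$(3,2)$&0.01&2.1&0&0&13525&0&0\\
$(3,-2)$&0.43&133&$-9$&$-5-3i$&205&170&2491\\
$(3,-3)$&0.3&120.4&$4$&0&90&144&780\\
$(4,0)$&0.05&16.9&$1+38i$&$-20+35i$&89&170&1402\\
$(4,1)$&0.01&2.1&0&0&9036&726&0\\
$(4,-1)$&0.08&32.6&$-3-32i$&$5-12i$&78&75&1179\\
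$(4,-2)$&0.11&48.1&0&0&2200&343&1062\\
$(4,-3)$&0.16&92.9&0&0&603&123&70\\
$(4,-4)$&0.16&103.1&0&0&160&0&64\\
$(5,0)$&0.01&5.1&0&0&3422&3629&0\\
$(5,-1)$&0.02&10.1&0&0&4032&1893&255\\
$(5,-2)$&0.04&18.6&0&0&1125&273&302\\
$(5,-3)$&0.08&36.1&0&0&0&0&0\\
\end{tabular}
\end{ruledtabular}
\end{table}

The weights $v_{kl}$ are those of Table~\ref{tab}, with $v_{00}=0$ and, for all unlisted modes,
\begin{equation}\label{default}
v_{kl}=0.16\cdot2^{-\max(|k+l|-1,\,0)} .
\end{equation}
Let $c_{kl}$ be $40$ if $k+l=0$, $36$ if $|k+l|=1$, and zero otherwise. We define
\begin{equation}\label{Q}
Q_{kl}=c_{kl}+\sum_\pm\big(18|k\pm1|\,v_{k\pm1,l}+18|l\pm1|\,v_{k,l\pm1}+5|k-l\pm2|\,v_{k\pm1,l\mp1}\big),\qquad
d_{kl}=|24(k^2+l^2)-30i(k+l)| .
\end{equation}
We make one exception, for $(1,0)$ and its symmetric images. Since $m_{01}=m_{10}$, the term $-wm_{01}/2$ in (\ref{A}) can be included in the diagonal coefficient. Accordingly, we omit $5v_{01}$ from $Q_{10}$ and put $d_{10}=|29-30i|$, which is the minimum of $|24+w/2-i\omega|$ on (\ref{seg}).

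The weights satisfy
\begin{equation}\label{wineq}
Q_{kl}\le d_{kl}v_{kl}\qquad\text{for all }(k,l)\ne(0,0).
\end{equation}
For the listed modes, this is read off from the table. For an unlisted mode, all neighbors have the weights (\ref{default}), and $d_{kl}\ge12L^2$ with $L=k+|l|$. If $k+l\ge2$, then $L\ge6$ and
\begin{equation}
Q_{kl}/v_{kl}\le36L+9(L+2)+10L\le12L^2 .
\end{equation}
If $k+l\le1$, then $L\ge9$ and $Q_{kl}/v_{kl}\le250+46L\le12L^2$. This establishes (\ref{wineq}).

Let $\tilde m$ be a finitely supported trial array with $\tilde m_{00}=10^4$. Its error $e=m-\tilde m$ and its residual $r={\cal A}_s\tilde m$ satisfy ${\cal A}_se=-r$ and $e_{00}=0$. Hence $d_{kl}|e_{kl}|$ is at most $|r_{kl}|$ plus the moduli of the off-diagonal terms of $({\cal A}_se)_{kl}$. We multiply by $v_{kl}$ and sum over $\mathbb Z^2$; the sums converge absolutely. Collecting the coefficients of each $|e_{kl}|$ and using $w\le10$ gives
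\begin{equation}
\sum d_{kl}v_{kl}|e_{kl}|\le\sum v_{kl}|r_{kl}|+\sum(Q_{kl}-c_{kl})|e_{kl}| .
\end{equation}
Together with (\ref{wineq}), this yields the error bound
\begin{equation}\label{err}
|S_s(m)-S_s(\tilde m)|\le\frac14\sum c_{kl}|e_{kl}|\le\|r\|,\qquad
\|r\|:=\frac14\sum_{\mathbb Z^2}v_{kl}|r_{kl}| .
\end{equation}
In terms of the table, $\|r\|$ is the sum of $v|r|$ over the rows, where rows with $l=\pm k$ count one half.

We choose $\tilde m=(1-s)p+sq$, with $p$ and $q$ from the table and $p_{00}=q_{00}=10^4$. The proof uses nothing about these arrays except their residuals. Since ${\cal A}_s$ is affine in $s$,
\begin{equation}\label{res}
r=(1-s)r^0+sr^1-s(1-s)r^\times,\qquad r^0={\cal A}_0p,\quad r^1={\cal A}_1q,\quad r^\times=({\cal A}_1-{\cal A}_0)(q-p).
\end{equation}
Each residual follows from (\ref{A}) by integer arithmetic. For example,
\begin{equation}
r^0_{10}=18(10^4-510-1011i)+5(-138-177i)-(29-30i)(3163+2614i)=-17+i .
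\end{equation}
Summing the last three columns with the weights, we find
\begin{equation}
\|r^0\|\le1210,\qquad\|r^1\|\le1650,\qquad\|r^\times\|\le37000 .
\end{equation}
The functional $S_s$ is also affine in $s$, and
\begin{eqnarray}
S_0(p)&=&36(3163-138-9)-10\,[10^4+2(374-87+4)]=2756,\nonumber\\
S_1(q)&=&36(2688+58-5)-6\,[10^4+2(720-22)]=30300,\\
(S_1-S_0)(q-p)&=&8(346+65-4)=3256 .\nonumber
\end{eqnarray}
Inserting these values into (\ref{err}) gives, on the whole segment,
\begin{equation}
S_s(m)\ge1546(1-s)+28650s-40256s(1-s)=1546-13152s+40256s^2>470 .
\end{equation}

The pair is thus synchronized at $\sigma=2a/3$, $w=w_*$, and so $w_c(2a/3)>w_*$. The second inequality in (\ref{wstar}) follows from $36(w_*^2-w_0^2)=(5\omega-4a)^2>0$. By (\ref{main}) and (\ref{strong}), $w_c<w_0$ for sufficiently weak and sufficiently strong noise, and the pair with $w=w_*$ is then desynchronized. As the largest zero of a continuous function on $[0,a/2]$, $w_c$ is upper semicontinuous in $\sigma$. It therefore attains its global maximum at some $0<\sigma<\infty$, which completes the proof of (B).

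The effect is strongest near the onset of oscillations. The gain $\max_\sigma w_c/w_0$ exceeds $(5a-4\omega)/(3\lambda)$, which diverges as $\omega\to a$. In this limit a single noise sweep can also change the state three times. Indeed, the uncoupled pair is synchronized even at $\omega=a$. By continuity, when $\omega$ is close enough to $a$, the pair is synchronized at $\sigma=2a/3$ for every $w\le w_0$. Choose a small $\sigma_1<2a/3$ with $w_c(\sigma_1)<w_0$, and fix $w$ between these two values. The pair is then synchronized as $\sigma\to0$, desynchronized at $\sigma_1$, synchronized at $2a/3$, and desynchronized as $\sigma\to\infty$.

\section{Summary}\label{S6}

We have reduced the synchronization criterion for two noisy active rotators to a conditional average over states with equal phases. For weak noise this average is governed by the rest state alone. As a result, the phase boundary starts exactly at the pitchfork value $\sqrt{a^2-\omega^2}/2$ and falls with slope $-a^2/[8(a^2-\omega^2)]$. For $5/6\le\omega/a<1$ it later rises above its starting value before decaying to zero. The maximum at intermediate noise reported in Ref.~\cite{BPW} is thereby proved on a whole interval of drives, and it is preceded by a dip. For weak drive the boundary stays below its starting value.

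Two questions remain open. We have not shown that the threshold is unique at each noise level; (A) and (C) apply to every threshold, and (B) to the largest. We have also not located the ratio $\omega/a$ at which stabilization by noise sets in, beyond showing that it is positive and at most $5/6$.

\begin{thebibliography}{99}
\bibitem{Lindner} B. Lindner, J. Garc\'ia-Ojalvo, A. Neiman, and L. Schimansky-Geier, Phys. Rep. {\bf 392}, 321 (2004).
\bibitem{Shinomoto} S. Shinomoto and Y. Kuramoto, Prog. Theor. Phys. {\bf 75}, 1105 (1986).
\bibitem{Giacomin} G. Giacomin, K. Pakdaman, X. Pellegrin, and C. Poquet, arXiv:1106.0758.
\bibitem{Dolmatova} A. V. Dolmatova, D. S. Goldobin, and A. Pikovsky, arXiv:1709.08058.
\bibitem{Tessone} C. J. Tessone, D. H. Zanette, and R. Toral, Eur. Phys. J. B {\bf 62}, 319 (2008).
\bibitem{Zaks} M. A. Zaks and P. Tomov, Phys. Rev. E {\bf 93}, 020201(R) (2016).
\bibitem{Ronge} R. Ronge and M. A. Zaks, Phys. Rev. E {\bf 103}, 012206 (2021).
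\bibitem{BPW} S. F. Brandt, A. Pelster, and R. Wessel, World J. Condens. Matter Phys. {\bf 1}, 88 (2011); arXiv:0802.1105.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed. (Springer, 2012).
\bibitem{Baryshnikov} Y. Baryshnikov and M. D. Kvalheim, arXiv:2108.06431.
\bibitem{Gao} Y. Gao and J.-G. Liu, arXiv:2208.11860.
\bibitem{Landim} C. Landim and I. Seo, arXiv:1710.06672.
\bibitem{Bouchet} F. Bouchet and J. Reygner, arXiv:1507.02104; D. Le Peutrec, L. Michel, and B. Nectoux, arXiv:2509.17678.
\bibitem{Hirsch} M. W. Hirsch, SIAM J. Math. Anal. {\bf 16}, 423 (1985).
\bibitem{Gomes} D. A. Gomes, arXiv:math/0104230.
\bibitem{Fathi} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, preliminary version 10 (2008), Chaps.~4 and 7.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
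\end{thebibliography}

\end{document}
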